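\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\dvg}{\mathop{\rm div}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\begin{document}

\begin{center}
{\bf Exact Bounds Relating Chern-Simons Fluctuations to the String Tension\\[.1in]
in the Vortex Vacuum of d=3 Gauge Theory}\\[.1in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

In the vortex-condensate model of the d=3 SU(2) vacuum, Cornwall and Yan estimated the relation between the Chern-Simons susceptibility $\chi_{CS}$ and the string tension $K_F$ from a truncated loop expansion. We replace their estimate by relations in which all fluctuations of the condensate are controlled. These involve the gauge-boson mass $M$ and the density $n$ of monopoles on the vortices, without which $K_F$ vanishes. For a lattice condensate of fixed modulus we prove that $\chi_{CS}$ is finite at every coupling, and that $\chi_{CS}=5MK_F^4/(2^{16}\pi n^2)$ up to a relative error which vanishes for dense, thick vortices with dilute monopoles. For the continuum scalar theory, at any coupling, the spectral representation leads to $\chi_{CS}\ge 5MK_F^4/(16\pi^9n^2)$ and to $\chi_{CS}\ge 5Mv^4/(64\pi)$, where $v$ is the condensate. With Cornwall and Yan's own values of $v$, the last bound is more than 1500 times their susceptibility.

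\section{Introduction}

Our subject is d=3 SU(2) gauge theory without matter fields or a Chern-Simons (CS) term, which is also the static magnetic sector of the d=4 theory at high temperature. We work in the model \cite{vort,cy} in which the vacuum is a condensate of center vortices. These are strings of magnetic flux whose thickness is the inverse of the gauge-boson mass $M$.

Two quantities measure the entanglement of the strings. Let $\vec J$ be the current of the oriented string centers, and let double brackets denote the average over strings. A large fundamental Wilson loop equals $-1$ raised to the flux of $\vec J$ through it, and the coefficient of the area in $-\ln\dl W\dr$ is the string tension $K_F$. The CS number is a Gauss linking integral, softened by the thickness of the strings \cite{cy}:
\begin{equation}\label{wcs}
W_{CS}=\frac14\int\frac{d^3k}{(2\pi)^3}\,\frac{f(k^2)}{k^2}\,
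\vec J(-k)\cdot i\vec k\times\vec J(k),\qquad
f(k^2)=\frac{M^4}{(k^2+M^2)^2}.
\end{equation}
Its mean vanishes by parity. Its mean square per unit volume is the susceptibility $\chi_{CS}$.

Cornwall and Yan \cite{cy} described the strings by a complex scalar field $\psi$ with expectation value $v$. From a classical wall solution and a sum of three-loop graphs they found
\begin{equation}\label{old}
K_F=1.17Mv^2,\qquad
\chi_{CS}=0.010\frac{M^3}{(4\pi)^4}=(0.074\mbox{ to }0.12)\frac{K_F^{3/2}}{(4\pi)^4}.
\end{equation}
As they stressed, the calculation has no small parameter. Our purpose is to find the relation between $\chi_{CS}$ and $K_F$ without truncating any expansion.

The scalar description of the string tension has been developed a good deal since then \cite{c04,lot,or,jos}. It is now understood at the classical level that a stable wall requires discrete vacua, and that these are provided by monopoles (nexuses) at which a string reverses its orientation \cite{jos}. For SU(2) the action becomes
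\begin{equation}\label{act}
S=\int d^3x\,\big[\,|\vec\nabla\psi|^2+U(|\psi|)-h\,{\rm Re}\,\psi^2\big],
\end{equation}
and the density of monopoles plus antimonopoles is $n=h\langle{\rm Re}\,\psi^2\rangle$. The model of ref.~\cite{cy} has $h=0$. We allow any $h\ge0$, and keep (\ref{wcs}) as the definition of the vortex CS number.\footnote{Thus $W_{CS}$ is the helicity of the Abelian vortex field. Non-Abelian contributions from monopole cores are left out, as sphalerons were in ref.~\cite{cy}.}

Less is known about the susceptibility. The CS number of a given set of vortices has been studied in detail \cite{top}, and the d=4 topological susceptibility has been simulated in vortex models \cite{eng}. Mean-square linking numbers of polymers have been calculated by field theory \cite{poly} and, for uniform random polygons, exactly \cite{pml}. In magnetohydrodynamics the analog of $\chi_{CS}$ is the Hosking integral, which is evaluated numerically or by assuming Gaussian statistics \cite{hos}. We know of no calculation for the d=3 vortex condensate which goes beyond (\ref{old}). The difficulty is that $\chi_{CS}$ is a four-point function of an interacting theory, integrated against two long-range kernels. It is not even obvious that it is finite.

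We obtain two kinds of results. The first is for the lattice form of (\ref{act}) with $|\psi|$ held fixed. This is an XY model, as in ref.~\cite{or}, whose coupling $\kappa$ sets the density of strings. In lattice units, for $\kappa\ge2$, $0<h\le\kappa/2$ and $0<M\le1$, we prove that
\begin{equation}\label{main}
\chi_{CS}=\frac{5}{2^{16}\pi}\,\frac{MK_F^4}{n^2}\,(1+\epsilon),\qquad
|\epsilon|\le c\Big(\frac{\ln^2\kappa}{\kappa}+\frac h\kappa+M^2\Big).
\end{equation}
Throughout the paper $c$ stands for positive numerical constants, independent of all parameters. The three terms in the error are small when the strings are dense, the monopoles are rare along a string, and the strings are thick compared to the lattice spacing. These limits can be taken in any order. We also prove that $\chi_{CS}$ is finite for all $\kappa$ and $h$.

The second kind of result is for the continuum theory (\ref{act}), with the modulus free to fluctuate and the coupling arbitrarily strong:
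\begin{equation}\label{cont}
\chi_{CS}\ge\frac{5}{16\pi^9}\,\frac{MK_F^4}{n^2}\quad(h>0),\qquad\qquad
\chi_{CS}\ge\frac{5}{64\pi}\,Mv^4\quad(h\ge0).
\end{equation}
The derivation of (\ref{cont}) makes the usual assumptions of continuum field theory, which are stated in Section 2. The proof of (\ref{main}) needs none of them. Both halves of (\ref{old}) have to be revised: at $h=0$ the string tension is exactly zero, and the susceptibility is larger by at least three orders of magnitude.

Our method rests on two positivity properties. The first comes from Ginibre's duplication of variables \cite{gin}, applied as in ref.~\cite{mmp} to two copies of the system in different external potentials. It shows that the variance of any quadratic form in $\vec J$ is at least its Gaussian value, which bounds $\chi_{CS}$ from below. It also supplies the bounds on $K_F$ that we need. The second property is reflection positivity. It makes the correlator of a pseudoscalar negative at separated points, a fact familiar for the d=4 topological charge \cite{seiler}. The CS density of the strings is not local, so we split the Gauss kernel into pieces of finite range and apply this fact to each piece. This bounds $\chi_{CS}$ from above without any information on the decay of correlations.

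\section{Scalar Field Theory of the Vortex-Monopole Condensate}

Take a cubic lattice of unit spacing, with links $e=(x,y)$ pointing in the positive directions, and write $\nabla_e\theta=\theta_y-\theta_x$. For fields on links, $V\cdot V'=\sum_eV_eV'_e$ and $\|V\|^2=V\cdot V$. Fourier transforms of such fields refer to the midpoints of the links, and
\[
\hat k_i=2\sin\frac{k_i}{2},\qquad s=\sum_i\hat k_i^2,\qquad
\int_k=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}.
\]
With $\psi=re^{i\theta}$, the partition function in an auxiliary Abelian potential $V$ is
\begin{equation}\label{Z}
Z[V]=\int\prod_xd\nu(r_x)\,d\theta_x\,
\exp\Big[\kappa\sum_er_xr_y\cos(\nabla_e\theta+V_e)+h\sum_xr_x^2\cos2\theta_x\Big].
\end{equation}
The field is integrated inside a box and equals a positive constant outside it. The measure $\nu$ may be any which falls faster than every Gaussian. The choice $\kappa=2$, $d\nu=r\,e^{-6r^2-U(r)}dr$ is the lattice form of (\ref{act}). By the fixed-modulus model we mean $r=1$ everywhere.

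To recover the strings, expand the integrand in powers of $\bar\psi_x\psi_y$, $\psi_x^2$ and their conjugates. Let $J_e$ be the power of $\bar\psi_x\psi_y$ minus that of its conjugate, and let $q_x$ be the same difference for $\psi_x^2$. The angular integrals impose $\dvg J=2q$ and leave positive weights, so that
\begin{equation}\label{char}
z(V)\equiv Z[V]/Z[0]=\dl e^{iJ\cdot V}\dr .
\end{equation}
Single brackets will denote averages over $\psi$. Define
\[
j_e=\kappa r_xr_y\sin\nabla_e\theta,\qquad D_e=\kappa r_xr_y\cos\nabla_e\theta,
\qquad G_{ee'}=\langle j_ej_{e'}\rangle .
\]
The mean of $J$ is zero, and two derivatives of (\ref{char}) give its covariance:
\begin{equation}\label{C}
C_{ee'}\equiv\dl J_eJ_{e'}\dr=\langle D_e\rangle\delta_{ee'}-G_{ee'}.
\end{equation}
Differentiating instead with respect to a phase in the monopole term gives
\begin{equation}\label{qq}
\dl q_xq_y\dr=h\langle{\rm Re}\,\psi_x^2\rangle\delta_{xy}
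-h^2\langle{\rm Im}\,\psi_x^2\;{\rm Im}\,\psi_y^2\rangle .
\end{equation}
By a vacuum we mean an infinite-volume limit having the symmetries of the lattice. There we write $\kappa_1=\langle D_e\rangle$. As operators, $C$ and $G$ lie between $0$ and $\kappa_1$, and the covariance of $q$ is at most $n$.

For fixed modulus we have $\kappa_1\le\kappa$ and $n\le h$, and we will use three standard facts.

1) By Ginibre's inequality \cite{gin}, the average of the cosine of any integer combination of the $\theta_x$ increases with $\kappa$ and $h$, and decreases as the box grows. So the vacuum exists and does not depend on the sequence of boxes. If $v_0(\kappa)$ is the vacuum value of $\langle\psi\rangle$ at $h=0$, then $v_x\equiv\langle\psi_x\rangle\ge v_0$ in every box and for every $h\ge0$.

2) The vacuum is reflection positive \cite{fils}. If a real function $Y$ depends on the fields on one side of a plane midway between two lattice planes, and $Y^*$ is its mirror image, then $\langle YY^*\rangle\ge0$.

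3) The infrared bound \cite{fss} gives\footnote{Ref.~\cite{fss} bounds the long-range order with periodic boundary conditions. This is at most $v_0^2$, since fixing $\psi=1$ outside two distant boxes can only increase the correlation between their centers.}
$v_0^2\ge1-\kappa_0/\kappa$, where $\kappa_0=2\int_ks^{-1}=0.505\ldots$

The condensate will enter through the number
\begin{equation}\label{eta}
\eta=\frac1\kappa\int_0^\kappa d\kappa'\,v_0(\kappa')^4 .
\end{equation}
It is positive throughout the condensed phase and does not decrease with $\kappa$. By the third fact,
\begin{equation}\label{etab}
0\le1-\eta\le\frac{2\kappa_0}{\kappa}\ln\frac{\kappa}{\kappa_0}+\frac{\kappa_0^2}{\kappa^2}
\qquad(\kappa\ge\kappa_0).
\end{equation}
In particular $\eta>0.2$ for $\kappa\ge2$.

Now we come to the duplication of variables, for general $\nu$ and in a finite box. Take independent copies $\psi$ and $\psi'$, in potentials $\alpha-\beta$ and $\alpha+\beta$, and put $\theta=a-b$, $\theta'=a+b$. If the angles $a,b$ are independent and uniform, so are $\theta,\theta'$; we may therefore integrate over $a,b$, which vanish outside the box. On a link write $a_-=\nabla_ea+\alpha_e$, $b_-=\nabla_eb+\beta_e$, and $\Pi=r_xr_y$. The two link terms add up to
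\[
\Pi\cos(a_--b_-)+\Pi'\cos(a_-+b_-)
=(\Pi+\Pi')\cos a_-\cos b_-+(\Pi-\Pi')\sin a_-\sin b_- .
\]
The monopole terms have the same form, with angles $2a_x,2b_x$ and $\Pi=r_x^2$. Expanding the exponential, we find for any two functions $F,F'$ of the angles
\begin{equation}\label{gram}
Z[\alpha-\beta]\,Z[\alpha+\beta]\,\big\langle F(a)\overline{F'(b)}\big\rangle
=\sum_Nc_N\,F_N(\alpha)\overline{F'_N(\beta)} .
\end{equation}
Here $F_N(\alpha)$ is the integral of $F(a)$ against a product of sines and cosines labeled by $N$, and $c_N$ is a positive multiple of the radial integral of a product of factors $\Pi\pm\Pi'$. Every $c_N$ is non-negative \cite{gin}. Indeed,
\[
2(\Pi\pm\Pi')=(r_x+r_x')(r_y\pm r_y')+(r_x-r_x')(r_y\mp r_y'),
\]
and $\int d\nu\,d\nu'\,(r+r')^l(r-r')^{l'}$ vanishes for odd $l'$ and is non-negative for even $l'$. We draw three consequences from (\ref{gram}).

First, set $F=F'=1$. Then $z(\alpha-\beta)z(\alpha+\beta)$ is a positive semidefinite kernel in $\alpha,\beta$. Its $2\times2$ minor at the points $0$ and $V$ gives $z(2V)\ge z(V)^4$. Hence $z(V)\ge z(2^{-l}V)^{4^l}$, and as $l\to\infty$
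\begin{equation}\label{gaussz}
z(V)\ge\exp(-\tfrac12V\cdot CV).
\end{equation}

Second, by (\ref{char}) the same kernel equals $\dl\exp[i\alpha\cdot(J'+J)+i\beta\cdot(J'-J)]\dr$, where $J,J'$ are independent. Let $Q$ be any real symmetric matrix, and put $Y=J\cdot QJ-\Tr QC$. Apply the real differential operator $-\partial\cdot Q\partial-2\Tr QC$ to both arguments of the kernel, at $\alpha=\beta=0$. The right side of (\ref{gram}) becomes a sum of squares, so
\[
\dl(Y+Y'+2J\cdot QJ')(Y+Y'-2J\cdot QJ')\dr\ge0 .
\]
Since $Y$ and $Y'$ are independent and have zero mean, this says
\begin{equation}\label{var}
\dl(J\cdot QJ)^2\dr-\dl J\cdot QJ\dr^2\ \ge\ 2\Tr(QCQC).
\end{equation}
The right side is what Wick's theorem would give. For Gaussian weights on a lattice of integer vectors, (\ref{gaussz}) and a closely related fourth-moment inequality were found by Regev and Stephens-Davidowitz \cite{rsd}. It matters here that (\ref{var}) holds for every $\nu$ and for indefinite $Q$, since the CS form has eigenvalues of both signs.

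The third consequence is for fixed modulus. Choose $\alpha=\beta=V/2$, so that only the primed copy feels the potential $V$. By (\ref{gram}), the form $(F,F')=\langle F(a)\overline{F'(b)}\rangle$ obeys the Schwarz inequality. On a given link define
\[
E=\cos\nabla_e\theta,\quad E'=\cos(\nabla_e\theta'+V_e),\quad
P=\cos(\theta_x+\theta_y),\quad P'=\cos(\theta'_x+\theta'_y),
\]
and write $\delta E=\langle E-E'\rangle$, and so on. Put $a_+=a_x+a_y$ and $u_x=\langle\psi'_x\rangle/v_x$. Direct substitution gives
\begin{equation}\label{prods}
\begin{gathered}
(\sin a_-,\sin a_-)=\tfrac12\delta E,\qquad(\sin a_+,\sin a_+)=\tfrac12\delta P,\qquad
(e^{-ia_+},e^{-ia_+})=\langle P\rangle,\\
(\sin a_-,e^{-ia_+})=\frac{v_xv_y}{2i}\big(e^{iV_e/2}u_y-e^{-iV_e/2}u_x\big).
\end{gathered}
\end{equation}
The Schwarz inequality and $\langle P\rangle\le1$ then yield
\begin{equation}\label{dk}
-\frac{\partial}{\partial\kappa}\ln z(V)=\sum_e\delta E_e
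\ge\frac{v_0^4}{2}\sum_e|e^{iV_e}u_y-u_x|^2 .
\end{equation}
Let $V$ have zero divergence and finite support, and replace it by $tV$ with $t$ small. Then $u_x=1+it\vartheta_x+O(t^2)$, where $\vartheta$ vanishes outside the box. The terms of order $t^2$ in (\ref{dk}) read
\[
\frac{\partial}{\partial\kappa}\,V\cdot CV\ge v_0^4\,\|V+\nabla\vartheta\|^2\ge v_0^4\,\|V\|^2,
\]
because $V$ is orthogonal to gradients. Integrate from $\kappa=0$, where $C=0$, and remove the box. With (\ref{C}) we get
\begin{equation}\label{stiff}
V\cdot CV\ge\eta\kappa\|V\|^2,\qquad V\cdot GV\le(1-\eta)\kappa\|V\|^2
\qquad(\dvg V=0).
\end{equation}
Fields of finite support are dense among the square-summable fields of zero divergence. So (\ref{stiff}) bounds the transverse parts of $C(k)$ and $G(k)$ at almost every momentum.

Finally we need the continuum counterpart of (\ref{stiff}). Here, and wherever we speak of the continuum, we make the following assumptions. The lattice theory has a Euclidean-invariant limit (\ref{act}), in which $K_F$, $\chi_{CS}$, $n$, $v=\langle\psi\rangle$ and the two-point functions are the limits of their lattice values. The two-point functions have K\"all\'en-Lehmann representations, with only the subtractions called for by power counting. The canonical commutators hold, as is appropriate to a super-renormalizable theory.

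By (\ref{C}), $C$ is a constant minus the correlator of the Noether current $j$. A state of squared mass $\sigma$ contributes to that correlator a positive multiple of $(\sigma\delta_{ij}+k_ik_j)/(k^2+\sigma)$ if it has spin one, and of $k_ik_j/(k^2+\sigma)$ if it has spin zero. The transverse and longitudinal parts of $C$ are therefore
\begin{equation}\label{KL}
C_T=\rho+\int d\mu_1(\sigma)\frac{k^2}{k^2+\sigma},\qquad
C_L=\rho-\int d\mu_0(\sigma)\frac{k^2}{k^2+\sigma},
\end{equation}
with positive measures $\mu_0,\mu_1$ and a single constant $\rho$, the stiffness of the condensate. From $\dvg J=2q$ and (\ref{qq}) we have $0\le k^2C_L\le4n$. Letting $k\to\infty$ gives
\begin{equation}\label{sumr}
\int d\mu_0=\rho,\qquad C_L=\int d\mu_0\frac{\sigma}{k^2+\sigma},\qquad
\int\sigma\,d\mu_0\le4n .
\end{equation}
Next consider $j$ together with the canonical field $\sqrt2\,{\rm Im}\,\psi$. Their spin-zero spectral measures form a positive $2\times2$ matrix. The diagonal entries integrate to $\rho$ and to 1. The integral of the off-diagonal entry is fixed by the equal-time commutator of the charge density with $\sqrt2\,{\rm Im}\,\psi$, and has magnitude $\sqrt2\,v$. Positivity of the integrated matrix gives
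\begin{equation}\label{rhov}
C_T(k)\ge\rho\ge2v^2 .
\end{equation}

\section{The String Tension}

Take a rectangular Wilson loop in the plane $x_3=1/2$, and let $\Sigma$ be the set of links passing through it. Then $\dl W\dr=z(V)$, with $V=\pi$ on $\Sigma$ and zero elsewhere. The string tension is the limit of $-|\Sigma|^{-1}\ln z(V)$ as both sides become long.\footnote{All our bounds on $K_F$ and $\chi_{CS}$ hold for the upper and the lower limit alike, so the existence of these limits need not be discussed.}
For dilute monopoles one expects the classical wall energy of Polyakov's theory \cite{pol}, and area laws of this kind have been proved in compact U(1) gauge theory \cite{gm}. To convert a result for $\chi_{CS}$ into (\ref{main}) we need the error in this expectation for the present model, uniformly as $h\to0$.

The upper bound is variational, and holds for any $\nu$. Shift $\theta_x$ by $\vartheta_x$ in $Z[V]$ and use Jensen's inequality. Terms odd in $\theta$ average to zero, which leaves
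\begin{equation}\label{jens}
-\ln z(V)\le\kappa_1\sum_e\big[1-\cos(\nabla_e\vartheta+V_e)\big]+n\sum_x(1-\cos2\vartheta_x).
\end{equation}
Let $\phi(y)=2\arctan e^{my}$, with $m>0$. On the columns of sites through $\Sigma$, take $\vartheta_x=\phi(x_3+t)$ below the loop and $\phi(x_3+t)-\pi$ above it. Elsewhere take $\vartheta=0$. The horizontal links contribute a term proportional to the perimeter. A vertical link contributes at most $\kappa_1/2$ times the integral of $\phi'^2$ along it. Averaging over $0\le t\le1$ turns the sum over sites into an integral, so
\[
K_F\le\int dy\,\Big[\frac{\kappa_1}{2}\phi'^2+2n\sin^2\phi\Big]=\kappa_1m+\frac{4n}{m}.
\]
Taking the infimum over $m$,
\begin{equation}\label{Kup}
K_F\le4\sqrt{\kappa_1n}.
\end{equation}

In particular $K_F=0$ at $h=0$, whatever the potential. This confirms, with all fluctuations included, the classical observation of ref.~\cite{jos}. The wall of ref.~\cite{cy}, on which $\psi$ vanishes, is not the minimum of the action. It is cheaper to keep $|\psi|=v$ and turn the phase slowly through $\pi$, at a cost $2v^2m$ per unit area with $m$ as small as one likes.

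For the lower bound we take fixed modulus and $h<\kappa$. We follow the strategy of Lebowitz and Pfister for the Ising surface tension \cite{lp}, which is to bound a derivative with respect to the couplings by a telescoping sum. Work in a finite box, with the notation of (\ref{prods}). Since $V$ takes only the values $0$ and $\pi$, the $u_x$ are real.

Consider a link with $V_e=0$. The imaginary part of the last equation in (\ref{prods}) is $(\sin a_-,\sin a_+)=\frac12v_xv_y(u_x-u_y)$. Hence
\begin{equation}\label{EP}
\delta E\,\delta P\ge v_0^4(u_y-u_x)^2 .
\end{equation}
We must trade $\delta P$ for the change in the monopole term,
\[
\delta H_x=\langle\cos2\theta_x-\cos2\theta'_x\rangle=2(\sin2a_x,\sin2a_x)\ge0 .
\]
Note that $PE=\frac12(\cos2\theta_x+\cos2\theta_y)$, and put $d_e=\frac12(\delta H_x+\delta H_y)$. With $F=\cos a_+\sin a_-$,
\begin{equation}\label{leb}
0\le4(F,F)=\langle(P+P')(E-E')\rangle=d_e+\langle P\rangle\,\delta E-\langle E\rangle\,\delta P .
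\end{equation}
Also $\langle E\rangle\ge v_0^4$. This follows from the Schwarz inequality with $V=0$ everywhere, for then $(e^{-ia_-},e^{-ia_+})=v_xv_y$ and $(e^{-ia_-},e^{-ia_-})=\langle E\rangle$. So (\ref{leb}) gives $d_e+\delta E\ge v_0^4\,\delta P$. We combine this with (\ref{EP}) and complete the square, as Bogomolny \cite{bog} does for a classical wall:
\begin{equation}\label{bps}
\kappa\,\delta E+h\,d_e=(\kappa-h)\delta E+h(d_e+\delta E)
\ge2\sqrt{h(\kappa-h)}\;v_0^4\,|u_y-u_x| .
\end{equation}

For a link in $\Sigma$, the substitution $\psi'_y\to-\psi'_y$ removes the potential from that link. It leaves $\delta E$ and $d_e$ unchanged and reverses $u_y$. So (\ref{bps}) holds there with $|u_y+u_x|$ on the right.

Now sum along a column through $\Sigma$. At both ends $u=1$, and there is one reversal of sign, so the absolute values add up to at least 2. All other links and sites make non-negative contributions. Therefore
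\[
-\Big(\kappa\frac{\partial}{\partial\kappa}+h\frac{\partial}{\partial h}\Big)\ln z(V)
=\kappa\sum_e\delta E_e+h\sum_x\delta H_x\ge4\sqrt{h(\kappa-h)}\;v_0^4\,|\Sigma| .
\]
Integrate along the ray $(t\kappa,th)$ from $t=0$, where $z=1$, to $t=1$. This replaces $v_0^4$ by $\eta$, and gives $K_F\ge4\eta\sqrt{h(\kappa-h)}$. Using (\ref{Kup}) and $n\le h$, we arrive at
\begin{equation}\label{Ktwo}
\eta^2\Big(1-\frac h\kappa\Big)\le\frac{K_F^2}{16\kappa n}\le1 .
\end{equation}

In the continuum with $h>0$, (\ref{Kup}) is of no use, because $\kappa_1$ diverges with the cutoff. We use (\ref{gaussz}) instead. It bounds $K_F$ by $\pi^2/2$ times the variance of the net flux per unit area, so the Gaussian approximation to the Wilson loop discussed in ref.~\cite{cy} is in fact a bound. For a large flat loop only momenta normal to the loop contribute to the area term, and so only $C_L$ enters. By (\ref{sumr}) and the Schwarz inequality,
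\begin{equation}\label{Kcont}
K_F\le\frac{\pi^2}{2}\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,C_L(k)
=\frac{\pi^2}{4}\int\sqrt\sigma\,d\mu_0\le\frac{\pi^2}{2}\sqrt{n\rho}.
\end{equation}

\section{The Chern-Simons Susceptibility}

We first put (\ref{wcs}) on the lattice. The curl of a link field lives on the dual lattice. Averaging over the eight shortest shifts which take the dual lattice to the original one gives an operator on link fields,
\[
\curl=\tau(k)\,i\hat k\times{},\qquad\tau(k)=\prod_i\cos\frac{k_i}{2}.
\]
It is real and symmetric, changes sign under reflections, and produces fields of zero divergence. It connects only links whose midpoints differ by at most 1 in each coordinate. The CS kernel is
\begin{equation}\label{Q}
Q=\frac{f(s)}{4s}\curl .
\end{equation}
Its rows are square-summable and its diagonal elements vanish. The CS density at a site is $\frac12\sum J_e(QJ)_e$, summed over the six links which meet there. The CS number in a cube $\Lambda$ is then
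\[
W_\Lambda=J\cdot wQJ=J\cdot Q_\Lambda J,\qquad Q_\Lambda=\tfrac12(wQ+Qw),
\]
where $w_e$ is the fraction of the endpoints of $e$ which lie in $\Lambda$. The mean of $W_\Lambda$ is zero by reflection symmetry. We define $\chi_{CS}$ as the limit of $\dl W_\Lambda^2\dr/|\Lambda|$ through cubes whose side is a power of 2.

For fixed modulus the infinite sums are controlled by the bound
\begin{equation}\label{subg}
\langle e^{j\cdot V}\rangle\le e^{\kappa\|V\|^2/2}.
\end{equation}
To see this, note that adding $j\cdot V$ to the exponent in (\ref{Z}) changes the coupling on each link to $\kappa_e=\kappa(1+V_e^2)^{1/2}$ and introduces a potential $-\arctan V_e$. Dropping the potential can only increase $Z$, since the string weights are positive. Restoring the couplings then costs a factor of at most $\exp\sum_e(\kappa_e-\kappa)$, which proves (\ref{subg}). Four derivatives of (\ref{char}) now bound $\dl(J\cdot V)^4\dr$ by a $\kappa$-dependent multiple of $\|V\|^4$. So $W_\Lambda$ is a mean-square limit of finite sums, and formulas for finite matrices apply to $Q_\Lambda$.

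Traces are easily evaluated for large $\Lambda$. If $T$ is translation invariant with square-summable rows, then $\sum_{ee'}(w_e-w_{e'})^2T_{ee'}^2=o(|\Lambda|)$. So $w$ can be commuted through $T$, with an error of Hilbert-Schmidt norm $o(|\Lambda|^{1/2})$. Applying this to $Q$, $C^{1/2}Q$ and $G^{1/2}Q$ turns each trace below into $|\Lambda|$ times a momentum integral. The basic one is
\[
I(M)=2\int_k\tr Q(k)^2=\frac14\int_k\frac{\tau^2f(s)^2}{s}.
\]
Change variables from $k$ to $\hat k$. The Jacobian cancels one factor of $\tau$. The other factor, taken to be zero outside the range of $\hat k$, lies between $1-\hat k^2/4$ and 1. The integrals of $(1+y^2)^{-4}$ and $y^2(1+y^2)^{-4}$ over $y>0$ are $5\pi/32$ and $\pi/32$, so
\begin{equation}\label{I}
\frac{5M}{256\pi}\Big(1-\frac{M^2}{20}\Big)\le I(M)\le\frac{5M}{256\pi}.
\end{equation}

The lower bound on the susceptibility now follows from (\ref{var}):
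\begin{equation}\label{wick}
\chi_{CS}\ge2\int_k\tr\,(QCQC).
\end{equation}
Only the transverse part of $C$ enters, since $Q$ is transverse. If that part is at least $\rho'\ge0$, then $\tr(QCQ\,C)\ge\rho'\tr(QCQ)\ge\rho'^2\tr Q^2$. So (\ref{stiff}) and (\ref{rhov}) give
\begin{equation}\label{low}
\chi_{CS}\ge\eta^2\kappa^2I(M)\quad\mbox{(fixed modulus)},\qquad
\chi_{CS}\ge\frac{5M}{256\pi}\,\rho^2\quad\mbox{(continuum)}.
\end{equation}

The rest of this section derives a matching upper bound, for fixed modulus and $0<M\le1$. Apply $(\partial\cdot Q_\Lambda\partial)^2$ to (\ref{char}) at $V=0$. The diagonal of $Q_\Lambda$ vanishes, so no link is differentiated more than twice. One derivative on a link brings down $-j_e$, and two bring down $j_e^2-D_e$. Hence
\[
\dl W_\Lambda^2\dr=\Big\langle2\sum_{ee'}(Q_\Lambda)_{ee'}^2D_eD_{e'}
-4\sum_eD_e(Q_\Lambda j)_e^2+(j\cdot wQj)^2\Big\rangle .
\]
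Since $|D_e|\le\kappa$, the first two terms are at most $2\kappa^2\Tr Q_\Lambda^2$ and $4\kappa\Tr(Q_\Lambda GQ_\Lambda)$. With (\ref{stiff}) this gives
\begin{equation}\label{up}
\chi_{CS}\le\kappa^2I(M)\,[1+2(1-\eta)]+X,\qquad
X=\limsup\frac{\langle(j\cdot wQj)^2\rangle}{|\Lambda|}.
\end{equation}
We estimate $X$ in three steps, writing $\|Y\|_2$ for $\langle Y^2\rangle^{1/2}$.

The first step is a bound on a single product. If $V$ is arbitrary and $\dvg V'=0$, then
\begin{equation}\label{step1}
\|(j\cdot V)(j\cdot V')\|_2\le\gamma\,\|V\|\,\|V'\| ,
\end{equation}
where we may take $\gamma^2=c\kappa^2$ for all $\kappa$, and $\gamma^2=c\kappa\ln^2\kappa$ for $\kappa\ge2$. To prove it, normalize $V,V'$ and call the two factors $Y,Y'$. By (\ref{subg}) their eighth moments are at most $c\kappa^4$, which gives the first value of $\gamma$. By (\ref{subg}) again, the probability that $Y^2>4\kappa\ln\kappa$ is at most $2\kappa^{-2}$. Splitting the average according to whether this happens,
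\[
\langle Y^2Y'^2\rangle\le4\kappa\ln\kappa\,\langle Y'^2\rangle
+\langle Y^4Y'^4\rangle^{1/2}(2\kappa^{-2})^{1/2}.
\]
The last term is at most $c\kappa$, and $\langle Y'^2\rangle\le c\ln\kappa$ by (\ref{stiff}) and (\ref{etab}). This gives the second value.

The second step treats kernels of finite range. Let $p(x)$ and $p'(x)$ be real scalar convolution kernels, even in each coordinate, which vanish unless $\max_i|x_i|\le R$, with $R\ge1$. Put $T=pp'\curl$. We claim that
\begin{equation}\label{step2}
\|j\cdot wTj\|_2^2\le c\,\gamma^2\,|\Lambda|\,R^3\int_kp^2\int_ks\,p'^2 .
\end{equation}
Let $L$ be the power of 2 with $4R+4\le L<8R+8$. Consider first a cube $B$ of side at most $L$, with weight function $w_B$, and write
\[
Y_B\equiv j\cdot w_BTj=\sum_e(pw_Bj)_e\,(p'\curl j)_e .
\]
At most $cR^3$ links contribute. In each term the second factor has the form $j\cdot V'$, with $\dvg V'=0$ and $\|V'\|^2\le\int_ksp'^2$. The first factor has the form $j\cdot V^{(e)}$, and $\sum_e\|V^{(e)}\|^2\le3|B|\int_kp^2$. Apply (\ref{step1}) to each term, and then the Schwarz inequality to the sum over $e$. This proves (\ref{step2}) with $B$ in place of $\Lambda$.

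If $\Lambda$ is larger, tile it with cubes of side $L$, labeled by three integers. Sort the cubes into eight classes by the parities of these integers. Within one class, let $Y_l$ be the sum of the $Y_B$ whose first label is $l$. Two such slabs are mirror images in the plane halfway between them. Since $Y_B$ depends only on fields within $2R+2$ of $B$, the two sums depend on fields on opposite sides of this plane. Since $T$ changes sign under reflection, $Y_{l'}=-Y_l^*$. Reflection positivity therefore gives
\[
\langle Y_lY_{l'}\rangle\le0\quad(l\ne l'),\qquad\mbox{so that}\qquad
\Big\|\sum_lY_l\Big\|_2^2\le\sum_l\|Y_l\|_2^2 .
\]
The same argument divides each slab into rows, and each row into cubes. So the mean square of the sum over a class is at most $\sum_B\|Y_B\|_2^2$. Adding the eight classes by the triangle inequality proves (\ref{step2}).

The third step is to write $f(s)/s$ as a sum of products $pp'$. For the factor $1/s$ we use polynomials in $s$, in the spirit of ref.~\cite{bau}. Put $s=12\sin^2\varphi$, and for $\ell=1,2,4,\ldots$ define
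\[
\Phi_\ell=\frac{\sin^2\ell\varphi}{\ell^2\sin^2\varphi}.
\]
This is a polynomial in $s$ of degree $\ell-1$, so its kernel has range less than $\ell$. It satisfies
\[
0\le\Phi_{2\ell}\le\Phi_\ell\le\min\Big(1,\frac{12}{\ell^2s}\Big),\qquad
\Phi_\ell-\Phi_{2\ell}=\frac{\ell^2s}{12}\,\Phi_\ell^2,\qquad
\int_k\Phi_\ell^2\le\frac{c}{\ell^3}.
\]
For $s>0$ the differences $\Phi_\ell^2-\Phi_{2\ell}^2$ sum to 1, and so
\begin{equation}\label{dec}
\frac1s=\frac1{12}\sum_\ell\ell^2(\Phi_\ell+\Phi_{2\ell})\Phi_\ell^2 .
\end{equation}

For the form factor write $f=g^2$, where $g=M^2/(s+M^2)$ has a positive kernel $g(x)$. Multiplying this kernel by $e^{\pm Mx_i/2}$ shifts $k_i$ by $\pm iM/2$. The shift lowers the real part of $s$ by at most $2\cosh(M/2)-2\le M^2/2$, so the shifted transform is bounded by $2g(k)$. It follows that
\[
\sum_xg(x)e^{\pm Mx_i/2}\le2,\qquad\sum_xg(x)^2e^{\pm Mx_i}\le4\int_kg^2\le cM^3 .
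\]
For $N=0,1,2,\ldots$ let $g_N$ be the part of the kernel with $N\le M\max_i|x_i|<N+1$. Then $|g_N(k)|\le ce^{-N/2}$ and $\int_kg_N^2\le cM^3e^{-N}$. With $\lambda=\max(\ell,1/M)$, these two bounds give
\begin{equation}\label{Pg}
\int_k\Phi_\ell^2\,g_N^2\le c\,e^{-N}\lambda^{-3}.
\end{equation}

By (\ref{dec}), $48\,Q$ is the sum over $\ell,N,N'$ of the operators $pp'\curl$ with
\[
p=\ell(\Phi_\ell+\Phi_{2\ell})\,g_N,\qquad p'=\ell\,\Phi_\ell^2\,g_{N'} .
\]
In momentum space the series is dominated by $cs^{-1/2}$, so its rows converge in the square-summable sense, and by (\ref{subg}) it may be inserted in $X$. For each term we can take $R=3\lambda(1+N+N')$. From (\ref{Pg}) and $\ell^2s\Phi_\ell\le12$,
\[
\int_kp^2\le c\,\ell^2e^{-N}\lambda^{-3},\qquad\int_ks\,p'^2\le c\,e^{-N'}\lambda^{-3}.
\]
The triangle inequality and (\ref{step2}) now give
\[
X^{1/2}\le c\gamma\sum_{N,N'}(1+N+N')^{3/2}e^{-(N+N')/2}\sum_\ell\ell\,\lambda^{-3/2}
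\le c\gamma M^{1/2},
\]
since the sum over $\ell$ falls off geometrically on both sides of $\ell=1/M$.

Thus $X\le c\gamma^2I(M)$, by (\ref{I}). Together with (\ref{low}), (\ref{up}) and (\ref{etab}), this gives our result for the susceptibility of the fixed-modulus model:
\begin{equation}\label{chitwo}
\eta^2\le\frac{\chi_{CS}}{\kappa^2I(M)}\le
\begin{cases}
c&\mbox{for all }\kappa>0,\\
1+c\,\kappa^{-1}\ln^2\kappa&\mbox{for }\kappa\ge2.
\end{cases}
\end{equation}
It holds for all $0<M\le1$ and all $h\ge0$. This includes closed oriented strings, $h=0$, where the condensate has a massless mode.

\section{Numerical Results and Conclusions}

We first eliminate the parameters of the scalar theory, and then compare with ref.~\cite{cy}.

For fixed modulus, divide (\ref{chitwo}) by the square of (\ref{Ktwo}) and use (\ref{I}). For $\kappa\ge2$ and $0<h<\kappa$ the result is
\begin{equation}\label{final}
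\eta^2\Big(1-\frac{M^2}{20}\Big)\le\frac{2^{16}\pi}{5}\,\frac{n^2\chi_{CS}}{MK_F^4}
\le\frac{1+c\,\kappa^{-1}\ln^2\kappa}{\eta^4(1-h/\kappa)^2}.
\end{equation}
With (\ref{etab}), this proves (\ref{main}). If the numerator on the right is replaced by $c$, both bounds hold whenever $\eta>0$. So throughout the condensed phase $n^2\chi_{CS}/(MK_F^4)$ stays between positive constants as $h$ and $M$ tend to zero. The ratio $\chi_{CS}/K_F^{3/2}$ has no such property; it diverges like $h^{-3/4}$.

The relation can also be written without $n$. In the dense limit the wall of Section 3 has inverse thickness $m=2\sqrt{n/\kappa}\simeq8n/K_F$, and
\begin{equation}
\chi_{CS}\simeq2.43\times10^{-5}\,\frac{MK_F^4}{n^2}\simeq\frac{5}{1024\pi}\,\frac{MK_F^2}{m^2}.
\end{equation}

In the continuum, (\ref{Kcont}) gives $\rho\ge4K_F^2/(\pi^4n)$, and (\ref{rhov}) gives $\rho\ge2v^2$. Inserting these in (\ref{low}) yields the two inequalities (\ref{cont}). The coefficient in the first is $1.05\times10^{-5}$. Although it holds at any coupling, it is smaller than the coefficient of the dense limit only by the factor $(\pi^2/8)^4=2.32$.

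The second inequality applies directly to the model of ref.~\cite{cy}. There the minimum of the effective action lies at $v^2=\sqrt2M/2\pi$ at one loop, and at $v^2=M/2\pi$ at two loops. These values imply, respectively,
\begin{equation}
\chi_{CS}\ge10\pi\,\frac{M^3}{(4\pi)^4},\qquad\chi_{CS}\ge5\pi\,\frac{M^3}{(4\pi)^4}.
\end{equation}
The coefficients $31.4$ and $15.7$ are to be compared with $0.010$ in (\ref{old}). Put another way, the susceptibility in (\ref{old}) would require $v^2<0.0041M$, whereas the values just quoted are $0.23M$ and $0.16M$.

There is a simple way to understand the size of the difference. The quantity $5Mv^4/64\pi$ is the value of one graph, in which two CS propagators join two seagull vertices whose scalar legs all end in the condensate. It is the leading graph for $v^2\gg M$, so the coefficient in this bound is attained in the classical limit. The graphs of ref.~\cite{cy} are described there as three-loop vacuum graphs with massive scalar propagators, and this one does not appear to be among them. Our inequalities show that the sum of all other contributions cannot be negative.

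Several things remain open. We have established equality only for the dense condensate of fixed modulus; for $v^2\sim M$ in the continuum we have lower bounds alone. All the results belong to the vortex model, and neither $M$ nor $n$ has been calculated from the gauge theory. Nor does a static susceptibility determine the rate of B+L violation at high temperature. On the other hand, the first inequality in (\ref{cont}) contains no parameter of the scalar action. Its ingredients are the string tension, the vortex thickness, the monopole density and the Gauss integral of the oriented vortex lines. A lattice study of d=3 gauge theory which measured these four quantities would test the scalar description (\ref{act}) for all potentials $U$ at once.

\end{document}
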